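# Tiny Factors or None: The Hardness of Decomposing Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic finite automaton (DFA) is composite if its language is an intersection of languages of smaller DFAs, and prime otherwise. Deciding primality was recently shown to be EXPSPACE-complete, using factors that save one state each. This leaves open the question that motivates decomposition: can we recognise the DFAs that split into a few much smaller parts? We prove that they are hard to tell apart even from prime DFAs. Let $\varepsilon>0$, and consider minimal binary DFAs with $n$ states. It is PSPACE-hard to distinguish those with a decomposition of *total* size $n^{\varepsilon}$ from the prime ones. For every $k\ge2$, it is NP-hard to distinguish those with a decomposition into $k$ factors of size $n^{1/k+\varepsilon}$ from the prime ones, and the exponent $1/k$ is optimal. Hence the Compression problem of Jecker, Mazzocchi and Wolf is PSPACE-complete, decomposition into two factors is NP-complete, and the best decomposition cannot be approximated within $n^{1-\varepsilon}$. A polynomial gap remains when all Boolean operations are allowed. Under the Exponential Time Hypothesis, even exponential savings cannot be detected in polynomial time.

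## 1 Introduction

A specification written as a conjunction of small automata can be stored, verified and implemented one automaton at a time. The single automaton for the conjunction may be exponentially larger. Kupferman and Mosheiff [15] asked when this blow-up can be undone. They call a DFA $\mathcal A$ *composite* if $L(\mathcal A)$ is an intersection of languages of DFAs with fewer states, and *prime* otherwise.

Being composite is a weak guarantee. A DFA may require exponentially many factors, each only one state smaller than itself [20]. As Spenner points out there, applications need a few factors that are significantly smaller. Jecker, Mazzocchi and Wolf [12] introduced two problems that ask for economical decompositions:

> **Bound-Decomp.** Given a DFA $\mathcal A$ and $k$ in unary, does $\mathcal A$ have a decomposition with at most $k$ factors?
>
> **Compression.** Given a DFA $\mathcal A$, does it have a decomposition whose factors together have fewer than $|\mathcal A|$ states?

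They conjectured that the two problems have the same complexity. In practice one would settle for much less than an exact answer, for instance for an algorithm that makes some progress whenever an excellent decomposition exists. We show that even this is out of reach.

**Example.** Let $p\neq q$ be primes, and consider a unary counter modulo $pq$. If $0$ is its only accepting value, it decomposes into counters modulo $p$ and modulo $q$. If $0$ is its only rejecting value, it is prime [15]. Indeed, a smaller DFA eventually confuses $0$ with another value, and so it cannot safely reject. Our reductions place a test after a counter. The value $0$ always fails the test, and the other values may or may not pass it. Which of the two behaviours results then depends on a hard question about the tests.

**Related work.** Parallel decompositions of sequential machines go back to Hartmanis and Stearns [9]; see also [6]. Kupferman and Mosheiff placed primality in EXPSPACE. Better algorithms are known for unary DFAs [11] and permutation DFAs [12]. The latter paper also shows that Bound-Decomp is in PSPACE, and NP-complete for commutative permutation DFAs.

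In 2026, primality was proved NP-hard by Spenner [19], PSPACE-hard by Ruszil [18], and EXPSPACE-complete by Delb, Orlikowski, Sinclair-Banks, Spenner and Węgrzycki [4]. Ruszil's composite instances need only linearly many factors, so the PSPACE-hardness of Bound-Decomp can be read off his proof. The decompositions in [18, 4] use factors with $n-1$ states. They give no hardness for Compression or for approximation.

Among neighbouring problems, converting a DFA into a minimum nondeterministic automaton (NFA) is PSPACE-complete [13]. It is hard to approximate within polynomial factors under cryptographic assumptions [7] and under $\mathrm P\neq\mathrm{NP}$ [8, 2]. Minimisation with a fixed number of initial states is NP-complete [16]. The smallest DFA consistent with a sample is hard to approximate [17, 3].

**Borrowed ideas.** We use automata with an accepting and a rejecting sink, as in [19]. Lemma 2 is a form of the passage from factors to group orbits in [15, 12], and the notion of linked states comes from [12]. The hyperplanes of Section 4 generalise the lines through the origin used in [12]. Our state $\omega$, which can be dispensed with when no hard word exists, has analogues in [13, 18, 4]. Counters and graph powers were used to create gaps in [17] and [3], respectively.

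| Problem | Hard to distinguish | From | Hardness |
|---|---|---|---|
| Compression, Bound-Decomp | total size $n^\varepsilon$ | prime | PSPACE |
| $k$ factors, $k\ge 2$ fixed | $k$ factors of size $n^{1/k+\varepsilon}$ | prime | NP |
| Boolean combinations | total size $n^\varepsilon$ | some DFA must exceed $n^{1/2-\varepsilon}$ | PSPACE |
| Boolean combinations | total size $(\log n)^{18}$ | some DFA must exceed $n^{1/2-\varepsilon}$ | ETH |

*Table 1. Our results, for binary DFAs with $n$ states.*

**Contribution.** Table 1 lists the gaps that we prove.

**Section 3:** We give a general construction that turns a system of tests into a binary DFA. It has small factors if the system has small checkers, and it is prime if one word fools all automata of moderate size (Theorem 3).

**Section 4:** We prove the PSPACE gap (Theorem 8). It follows that Compression is PSPACE-complete, which confirms the conjecture of [12] for general DFAs. It also follows that the trivial approximation ratio $n$ is essentially the best possible.

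**Section 5:** We prove the NP gap for every fixed number of factors (Theorem 10). In particular, it is NP-complete to decide whether a DFA is the intersection of two smaller ones.

**Section 6:** We treat arbitrary Boolean combinations and exponential savings (Theorem 15). As a by-product, approximating the minimum NFA of a given DFA within $n^{1-\varepsilon}$ is PSPACE-hard.

## 2 Definitions

We write $[t]=\{1,\dots,t\}$. It is *$\mathsf C$-hard to distinguish* (a) from (b) if every language in $\mathsf C$ has a polynomial-time reduction that maps its members to instances satisfying (a), and all other words to instances satisfying (b). We rely on the following results and hypothesis.

**Intersection problem [14].** It is PSPACE-complete to decide whether a given list of DFAs over a two-letter alphabet accept a common word.

**Colouring gap [5, 21].** For every $\eta>0$, it is NP-hard to distinguish $N$-vertex graphs of chromatic number at most $N^{\eta}$ from those of chromatic number at least $N^{1-\eta}$.

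**Bertrand's postulate.** For every integer $m\ge1$ there is a prime $p$ with $m<p\le2m$.

**Exponential Time Hypothesis (ETH) [10].** We use it only in Theorem 15, in this form: 3-SAT on $\nu$ variables cannot be solved in time $2^{o(\nu)}$.

**Automata.** All DFAs are complete, and $|\mathcal A|$ is the number of states of $\mathcal A$. We write $s\cdot w$ for the state reached from $s$ on the word $w$, and $\mathcal A(w)$ for the state reached from the initial state. A *factor* of $\mathcal A$ is a DFA $\mathcal B$ with $|\mathcal B|<|\mathcal A|$ and $L(\mathcal A)\subseteq L(\mathcal B)$. A *decomposition* is a nonempty family of factors whose languages have intersection $L(\mathcal A)$. The *total size* of a family of DFAs is the sum of their sizes. A prime DFA is minimal, since a smaller equivalent DFA would form a decomposition by itself.

A *monitor* is a DFA with two sinks $\top$ and $\bot$, in which $\bot$ is the only rejecting state. The remaining states are *live*. When we define a monitor, every unlisted transition from a live state leads to $\top$.

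**Recurrent states.** Let $\Theta$ be a finite set of words. A state $s$ is *$\Theta$-recurrent* if for every $v\in\Theta^*$ there is $v'\in\Theta^*$ with $s\cdot vv'=s$. Every state can reach a $\Theta$-recurrent state by a word of $\Theta^*$, and words of $\Theta^*$ map $\Theta$-recurrent states to $\Theta$-recurrent states. The next two lemmas are standard in substance.

**Lemma 1.** *For every $b$ there is $z\in\Theta^*$ such that $s\cdot z$ is $\Theta$-recurrent for every state $s$ of every DFA with at most $b$ states.*

*Proof.* Up to isomorphism there are finitely many pairs of a DFA and a state to consider. Treat them in turn, each time extending $z$ until the current pair reaches a recurrent state. Later extensions preserve recurrence. ∎

**Lemma 2.** *Let $\varphi\colon\Gamma^*\to G$ be a morphism onto a finite group, and let $b\in\mathbb N$. There is $z\in\Gamma^*$, with $\varphi(z)$ neutral, that has the following property. In every DFA with at most $b$ states whose alphabet contains $\Gamma$, every state $s$ in the image of $z$ is $\Gamma$-recurrent, and*
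$$H_s=\{\varphi(v)\mid v\in\Gamma^*,\ s\cdot v=s\}$$
*is a subgroup of $G$ of index at most $|s\cdot\Gamma^*|$.*

*Proof.* Extend the word of Lemma 1 so that its image under $\varphi$ is neutral. The set $H_s$ is a submonoid of a finite group, hence a subgroup. Suppose that $s\cdot v=s\cdot v'$, and choose $v''$ with $s\cdot vv''=s$. Then $\varphi(vv'')$ and $\varphi(v'v'')$ lie in $H_s$, so $H_s\varphi(v)=H_s\varphi(v')$. Thus $s\cdot v\mapsto H_s\varphi(v)$ is a well-defined map from $s\cdot\Gamma^*$ onto the cosets of $H_s$. ∎

The words given by these lemmas may be very long. They occur only in proofs and are never computed.

## 3 From Tests to Prime Automata

A *test system* consists of:

- a finite abelian group $X$, a generating set $\Gamma$, and homomorphisms $h_i\colon X\to X_i$ for $i\in[t]$;
- *testers* $\mathcal T_1,\dots,\mathcal T_t$, which are DFAs without initial states over an alphabet $\Delta$, with state sets $T_1,\dots,T_t$;
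- maps $\iota_i\colon X_i\to T_i$;
- a set $\mathcal P\subseteq T_1\times\dots\times T_t$ with at least two elements.

Words act componentwise on tuples, and a tuple is *accepting* if all its components are. For $x\in X$, let
$$P(x)=\big(\iota_1(h_1(x)),\dots,\iota_t(h_t(x))\big),\qquad L_x=\{u\in\Delta^*\mid P(x)\cdot u\text{ is accepting}\}.$$
We require that $\mathcal P$ is closed under $\Delta$, contains $P(x)$ for every $x\ne0$, and contains no tuple of the form $P(0)\cdot u$.

DFAs $\mathcal C_1,\dots,\mathcal C_t$ over $\Delta$ are *checkers* for the system if:

- **(C1)** $L_x\subseteq L(\mathcal C_i)$ whenever $x\neq0$ and $h_i(x)=0$;
- **(C2)** $L_0\cap L(\mathcal C_1)\cap\dots\cap L(\mathcal C_t)=\varnothing$.

A word $u\in\Delta^*$ *fools size $b$* if, for every DFA $\mathcal B$ over $\Delta$ with $|\mathcal B|\le b$ and every subgroup $H\neq\{0\}$ of $X$, there are $x\in H\setminus\{0\}$ and $u'\in L_x$ with $\mathcal B(u')=\mathcal B(u)$. Finally, set
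$$M=2\big(|\Gamma|+|\Delta|+2|\mathcal P|+4\big)+1,\qquad n_0=M\big(|X|+|\mathcal P|+2\big)+2 .$$

**Theorem 3.** *From an explicitly given test system one can compute, in polynomial time, a minimal binary monitor $\mathcal A$ with $|X|\le|\mathcal A|\le n_0$ such that:*

1. *if $\mathcal C_1,\dots,\mathcal C_t$ are checkers, then $L(\mathcal A)$ is the intersection of the languages of $t$ DFAs, the $i$-th of which has at most $M\big(|X_i|+|T_i|(|\mathcal C_i|+1)+|\mathcal P|+4\big)$ states;*
2. *if some word fools size $n_0$, then $\mathcal A$ is prime.*

We first build a monitor $\mathcal M$ over a large alphabet. The proof then has three steps:

- Checkers yield a decomposition of $\mathcal M$ (Lemma 4).
- A fooling word yields a *forcing* word, which implies primality (Lemmas 5 and 6).
- A suitable binary encoding preserves both decompositions and forcing words (Lemma 7).

### 3.1 Proof of Theorem 3

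**Automaton construction.** The live states of $\mathcal M$ are the elements of $X$, the tuples of $\mathcal P$, and two states $\omega$ and $c$. The initial state is $0\in X$. The alphabet is the disjoint union of $\Gamma$, $\Delta$, and the letters
$$\mathsf{go},\quad\mathsf{end},\quad\mathsf{fail},\quad \mathsf{in}_P\ \ (P\in\mathcal P\cup\{\omega\}),\quad\mathsf{out}_P\ \ (P\in\mathcal P).$$
It has $(M-1)/2$ letters. The transitions are as follows.

| State | Letter | Target |
|---|---|---|
| $x\in X$ | $g\in\Gamma$ | $x+g$ |
| $x\in X\setminus\{0\}$ | $\mathsf{go}$ | $P(x)$ |
| $0$ | $\mathsf{go}$ | $\omega$ |
| $P\in\mathcal P$ | $a\in\Delta$ | $P\cdot a$ |
| $\omega$ | $a\in\Delta$ | $\omega$ |
| $\omega$, or a non-accepting tuple $P\in\mathcal P$ | $\mathsf{end}$ | $c$ |
| $P\in\mathcal P\cup\{\omega\}$ | $\mathsf{out}_{P'}$ with $P'\neq P$ | $c$ |
| $c$ | $\mathsf{in}_P$ | $P$ |
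| $c$ | $\mathsf{fail}$ | $\bot$ |

Thus $\mathcal M$ runs the testers when the counter is nonzero. When the counter is zero, it waits in $\omega$ and declares the test failed. The letters $\mathsf{in}_P$ and $\mathsf{out}_P$ will make a factor pay for every state of $\mathcal P$. Let $\varphi\colon\Gamma^*\to X$ map a word to the sum of its letters.

**Lemma 4.** *If $\mathcal C_1,\dots,\mathcal C_t$ are checkers, then $L(\mathcal M)=\bigcap_iL(\mathcal B_i)$ for monitors $\mathcal B_i$ of size $|X_i|+|T_i|(|\mathcal C_i|+1)+|\mathcal P|+4$.*

*Proof.* The monitor $\mathcal B_i$ has three groups of live states.

- The elements of $X_i$. The initial state is $0$, and a letter $g\in\Gamma$ adds $h_i(g)$.
- The pairs $(\tau,\rho)$, where $\tau\in T_i$ and $\rho$ is a state of $\mathcal C_i$ or the symbol $\mathit{off}$. The letter $\mathsf{go}$ takes $y\in X_i$ to $(\iota_i(y),\rho)$, where $\rho$ is the initial state of $\mathcal C_i$ if $y=0$, and $\mathit{off}$ otherwise. Letters of $\Delta$ act on both components and fix $\mathit{off}$.
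- A copy of the states $\mathcal P\cup\{\omega,c\}$ of $\mathcal M$, with their transitions.

A pair $(\tau,\rho)$ moves to $c$ on $\mathsf{out}_P$ if $\tau$ differs from the $i$-th component of $P$. It moves to $c$ on $\mathsf{end}$ if $\tau$ is rejecting or $\rho$ is a rejecting state of $\mathcal C_i$. In these cases we say that $\mathcal B_i$ *objects*.

Any word rejected by $\mathcal M$ or by some $\mathcal B_i$ has a prefix $v\,\mathsf{go}\,u\,\sigma$, where $v\in\Gamma^*$, $u\in\Delta^*$, and $\sigma$ is $\mathsf{end}$ or some $\mathsf{out}_P$. After this prefix each automaton is in $c$ or in $\top$, and from $c$ they all behave alike. So it suffices to show that $\mathcal M$ reaches $c$ exactly when some $\mathcal B_i$ objects. Let $x=\varphi(v)$. Just before $\sigma$, the tester components of the $\mathcal B_i$ form the tuple $P(x)\cdot u$.

Suppose that $x\ne0$. Then $\mathcal M$ is in the state $P(x)\cdot u$, which settles the case $\sigma=\mathsf{out}_P$. Let $\sigma=\mathsf{end}$. If $u\notin L_x$, then $\mathcal M$ reaches $c$, and some tester causes an objection. If $u\in L_x$, then $\mathcal M$ reaches $\top$, and by (C1) there is no objection.

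Suppose that $x=0$. Then $\mathcal M$ reaches $c$. Some $\mathcal B_i$ objects to $\mathsf{out}_P$, because $P(0)\cdot u\notin\mathcal P$. Some $\mathcal B_i$ objects to $\mathsf{end}$, by (C2). ∎

**Forcing words.** Let $\mathcal N$ be a monitor and $\mathcal B$ a DFA over the same alphabet. A state $s$ of $\mathcal B$ is *linked* to a state $q$ of $\mathcal N$ if some word leads $\mathcal B$ to $s$ and $\mathcal N$ to $q$. It is *spoiled* if it is linked to $\top$. Every state reachable from a spoiled state is spoiled.

A word $w$ with $\mathcal N(w)=\bot$ is *$b$-forcing* if, for every $\mathcal B$ with $|\mathcal B|\le b$, one of the following holds:

- $\mathcal B(w)$ is spoiled; or
- at least $|\mathcal N|-2$ states of $\mathcal B$ are linked to live states and can reach $\mathcal B(w)$.

**Lemma 5.** *If $\top$ is reachable in $\mathcal N$ and $\mathcal N$ has an $|\mathcal N|$-forcing word $w$, then $\mathcal N$ is prime.*

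*Proof.* Suppose that a factor $\mathcal B$ rejects $w$. Since $L(\mathcal N)\subseteq L(\mathcal B)$, every state linked to $\top$ or to a live state is accepting. So $\mathcal B(w)$ is not spoiled, and the second alternative gives $|\mathcal N|-2$ accepting states. None of them is spoiled, as they can reach $\mathcal B(w)$. In addition, $\mathcal B$ has a spoiled state and the rejecting state $\mathcal B(w)$. Hence $|\mathcal B|\ge|\mathcal N|$, a contradiction. So every factor accepts $w$, whereas $\mathcal N$ rejects it. ∎

**Lemma 6.** *If a word $u$ fools size $b$, then $\mathcal M$ has a $b$-forcing word.*

*Proof.* Let $z$ be given by Lemma 2 for $\varphi$ and $b$. Let
$$\Theta=\{\mathsf{in}_P\,\mathsf{out}_{P'}\mid P\in\mathcal P\cup\{\omega\},\ P'\in\mathcal P,\ P\ne P'\},$$
and let $y\in\Theta^*$ be given by Lemma 1 for $b$. Every word of $\Theta$ takes $c$ to $c$, so $\mathcal M$ rejects
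$$w=z\ \mathsf{go}\ u\ \mathsf{end}\ y\ \mathsf{fail}.$$
Let $|\mathcal B|\le b$, and suppose that $\mathcal B(w)$ is not spoiled. Call a state *useful* if it can reach $\mathcal B(w)$. No useful state is spoiled. We exhibit $|X|+|\mathcal P|+2$ useful states that are linked to live states.

*The counter.* Let $s=\mathcal B(z)$, and suppose that $H_s\ne\{0\}$. Apply the fooling property to $\mathcal B$, restricted to $\Delta$ and started in $s\cdot\mathsf{go}$. We obtain $x\in H_s\setminus\{0\}$ and $u'\in L_x$ with $s\cdot\mathsf{go}\,u'=s\cdot\mathsf{go}\,u$. Choose $v\in\Gamma^*$ with $s\cdot v=s$ and $\varphi(v)=x$. The word $z\,v\,\mathsf{go}\,u'\,\mathsf{end}$ leads $\mathcal M$ to $\top$, and it leads $\mathcal B$ to the useful state $\mathcal B(z\,\mathsf{go}\,u\,\mathsf{end})$. This is impossible.

Hence $H_s=\{0\}$, and by Lemma 2 the set $\Omega=s\cdot\Gamma^*$ has at least $|X|$ states. They are linked to states of $X$, and they are useful because $s$ is $\Gamma$-recurrent.

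*The tests.* The state $s'=\mathcal B(z\,\mathsf{go}\,u\,\mathsf{end}\,y)$ is linked to $c$ and is $\Theta$-recurrent. So all states of $s'\cdot\Theta^*$ are useful. For $P\in\mathcal P\cup\{\omega\}$, the state $s_P=s'\cdot\mathsf{in}_P$ is linked to $P$.

Take any $P'\in\mathcal P\setminus\{P\}$; there is at least one. The state $s_P\cdot\mathsf{out}_{P'}$ is useful, and hence so is $s_P$. In $\mathcal M$, the letter $\mathsf{out}_{P'}$ sends $P'$, $c$ and all of $X$ to $\top$. Therefore $s_P$ is linked to none of these states. It follows that the $|\mathcal P|+1$ states $s_P$ are pairwise distinct and lie outside $\Omega\cup\{s'\}$. Finally, $s'\notin\Omega$, because $s'\cdot\mathsf{in}_\omega$ is useful and $\mathsf{in}_\omega$ sends $X$ to $\top$. ∎

**Binary encoding.** An encoding adds intermediate states, and we must force these too. Let $\mathcal N$ be a monitor over $\{a_1,\dots,a_\alpha\}$ with a live initial state $q_I$, and let $M=2\alpha+1$. For $\mathcal N=\mathcal M$, this is the number $M$ defined above.

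The binary monitor $\widehat{\mathcal N}$ has live states $(q,i)$, where $q$ is live in $\mathcal N$ and $i\in\mathbb Z_M$ is a *pointer*. It starts in $(q_I,0)$. The letter $\mathtt 0$ increments the pointer. The letter $\mathtt 1$ executes the instruction under the pointer:

- if $i=0$, it does nothing;
- if $1\le i\le\alpha$, it is a *trap* and leads to $\top$;
- if $i=\alpha+j$, it leads to $(q\cdot a_j,i)$, or to $q\cdot a_j$ if that is a sink.

The morphism $\kappa(a_j)=\mathtt 0^{\alpha+j}\mathtt 1\mathtt 0^{M-\alpha-j}$ lets $\widehat{\mathcal N}$ simulate $\mathcal N$ on the states with pointer $0$.

**Lemma 7.** *If $L(\mathcal N)=\bigcap_iL(\mathcal B_i)$ for monitors $\mathcal B_i$, then $L(\widehat{\mathcal N})=\bigcap_iL(\widehat{\mathcal B}_i)$. If $\mathcal N$ has a $b$-forcing word, then so does $\widehat{\mathcal N}$.*

*Proof.* A binary word determines a sequence of instructions, independently of the monitor. The encoded monitor rejects it exactly when the original monitor rejects the word formed by the letters executed before the first trap. This proves the first claim.

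For the second claim, let $\Theta=\{\mathtt 1,\mathtt 0^M\}$, and let $z$ be the word of Lemma 1 followed by $\mathtt 0^{Mb}$. It fixes every state $(q,0)$. For a word $v=v_1\cdots v_\ell$, put $\widehat v=z\,\kappa(v_1)\,z\cdots\kappa(v_\ell)\,z$. We show that $\widehat w$ is $b$-forcing whenever $w$ is.

Let $\mathcal B$ be a binary DFA with $|\mathcal B|\le b$ such that $\mathcal B(\widehat w)$ is not spoiled. On the states of $\mathcal B$, define a DFA $\mathcal B'$ that starts in $\mathcal B(z)$ and in which $a_j$ acts as $\kappa(a_j)z$. Then $\mathcal B'(v)=\mathcal B(\widehat v)$ for all $v$, so $\mathcal B'(w)$ is not spoiled with respect to $\mathcal N$. Since $w$ is forcing, there is a set $S$ of $|\mathcal N|-2$ states that can reach $\mathcal B(\widehat w)$, each of the form $\mathcal B(\widehat v)$ with $\mathcal N(v)$ live.

Every $s\in S$ is unspoiled and $\Theta$-recurrent, and lies on a cycle of the letter $\mathtt 0$. So for $0\le i<M$, the state $s\cdot\mathtt 0^i$ can reach $\mathcal B(\widehat w)$, and it is linked to a live state with pointer $i$. It remains to show that these $M|S|=|\widehat{\mathcal N}|-2$ states are distinct.

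Suppose that $s\cdot\mathtt 0^i=s'\cdot\mathtt 0^{i'}$ with $s,s'\in S$. If $i=i'$, then $s=s'$, because $\mathtt 0$ is injective on the states of its cycles. Otherwise, by symmetry, we may assume that $i'-i$ modulo $M$ lies in $[\alpha]$. Then the state
$$s\cdot\mathtt 0^M\mathtt 1=s'\cdot\mathtt 0^{i'+M-i}\mathtt 1$$
is spoiled, because the right-hand side executes a trap. Since $s$ is $\Theta$-recurrent, it is reachable from this state. So $s$ is spoiled, a contradiction. ∎

**Conclusion.** Let $\mathcal A$ be the minimal DFA of $\widehat{\mathcal M}$, and note that $|\widehat{\mathcal M}|=n_0$. Let $x\neq x'$ be elements of $X$, and let $\varphi(v)=-x$. The word $v\,\mathsf{go}\,\mathsf{out}_{P(x'-x)}\,\mathsf{fail}$ takes $x$ to $\bot$ and $x'$ to $\top$. So the reachable states $(x,0)$ of $\widehat{\mathcal M}$ are pairwise inequivalent, and $|\mathcal A|\ge|X|$.

Item 1 follows from Lemmas 4 and 7. For Item 2, Lemmas 6, 7 and 5 show that $\widehat{\mathcal M}$ is prime. It is then minimal, and hence isomorphic to $\mathcal A$. ∎

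## 4 Decompositions of Small Total Size

**Theorem 8.** *For every $\varepsilon>0$, given a minimal binary monitor $\mathcal A$ with $n$ states, it is PSPACE-hard to distinguish:*

- *(a) $L(\mathcal A)$ is an intersection of languages of DFAs of total size at most $n^\varepsilon$;*
- *(b) $\mathcal A$ is prime.*

**Corollary 9.** *Compression and Bound-Decomp are PSPACE-complete. Consider the families of DFAs whose languages have intersection $L(\mathcal A)$. For every $\varepsilon>0$, it is PSPACE-hard to approximate within a factor $n^{1-\varepsilon}$ either their least total size or the least size of their largest member.*

*Proof.* In case (b) both optima equal $n$, and in case (a) both are at most $n^\varepsilon$. Applying Theorem 8 with a smaller $\varepsilon$ gives all the hardness claims, with $k=n$ for Bound-Decomp. For membership, guess the factors and explore their product with $\mathcal A$ on the fly, as in [12]. ∎

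The idea is to attach the DFAs of an intersection instance to hyperplanes in general position. A nonzero counter value then activates a bounded number of them, while zero activates them all.

### 4.1 Proof of Theorem 8

Let $\mathcal D_1,\dots,\mathcal D_t$ be DFAs of total size $m$ over a two-letter alphabet $\Delta$. Fix an integer $r\ge\max(2,4/\varepsilon)$. By repeating automata, we may assume that $t\ge r$.

The tester $\mathcal T_i$ is $\mathcal D_i$ together with a new, isolated accepting sink $d_i$. Let $\mathcal P$ consist of the tuples that differ from $(d_1,\dots,d_t)$ in fewer than $r$ components. Then $2\le|\mathcal P|\le(m+1)^{r-1}$. We will have $|\Gamma|=r$, so the number $M$ is already determined.

Let $p$ be the least prime above $M+2(m+1)+|\mathcal P|+4$. It is polynomial in $m$, and $p>t$. Take $X=\mathbb F_p^{\,r}$, with the unit vectors as generators, and define $h_i\colon X\to\mathbb F_p$ by
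$$h_i(x)=x_1+x_2\,i+\dots+x_r\,i^{r-1}.\tag{1}$$
Let $\iota_i(0)$ be the initial state of $\mathcal D_i$, and let $\iota_i(y)=d_i$ for $y\neq0$.

A nonzero polynomial of degree less than $r$ has fewer than $r$ roots. So $P(x)\in\mathcal P$ for $x\ne0$. On the other hand, $P(0)\cdot u$ differs from $(d_1,\dots,d_t)$ in all $t\ge r$ components. We therefore have a test system of polynomial size, in which
$$L_x=\bigcap_{i\,:\,h_i(x)=0}L(\mathcal D_i).$$
Let $\mathcal A$ be given by Theorem 3, so that $n\ge p^r$.

**If there is no common word, the factors are small.** Here $L_0=\varnothing$, so one-state DFAs that accept everything are checkers. Each of the $t<p$ resulting factors has at most $M\big(p+2(m+1)+|\mathcal P|+4\big)\le2p^2$ states. The total size is at most $p^4\le n^{4/r}\le n^\varepsilon$.

**If there is a common word, the automaton is prime.** A common word $u$ lies in every $L_x$. It therefore fools every size, with $u'=u$.

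Since PSPACE is closed under complement, the theorem follows. ∎

## 5 Decompositions into a Fixed Number of Factors

**Theorem 10.** *For every $k\ge2$ and $\varepsilon>0$, given a minimal binary monitor $\mathcal A$ with $n$ states, it is NP-hard to distinguish:*

- *(a) $L(\mathcal A)$ is the intersection of the languages of $k$ DFAs, each with at most $n^{1/k+\varepsilon}$ states;*
- *(b) $\mathcal A$ is prime.*

The exponent $1/k$ cannot be lowered, because a product of $k$ DFAs with fewer than $n^{1/k}$ states each has fewer than $n$ states. For fixed $k$, a guessed decomposition can be verified in polynomial time by building the product. Taking $\varepsilon<1/2$, we obtain:

**Corollary 11.** *For every fixed $k\ge2$, deciding whether a DFA has a decomposition with at most $k$ factors is NP-complete.*

We reduce from the colouring gap. A test word repeatedly announces $D$ vertices, and then asks which endpoint of some edge the $i$-th of them was. A tester remembers only one of the $D$ vertices, and it keeps a tally of the answers modulo $k$. We prove three facts:

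- With few colours, a small checker answers all the questions by remembering $D$ colours (Lemma 12).
- If many colours are needed, every DFA of moderate size confuses two announcements with different answers (Lemma 13).
- Such a DFA also loses track of which vertex the tester is watching, so one word fools all of them (Lemma 14).

### 5.1 Proof of Theorem 10

**Parameters.** Assume that $\varepsilon\le1$, and fix the constants
$$K=\lceil(2k+2)/\varepsilon\rceil,\qquad D=2(kK+2k+2).$$
We use the colouring gap with $\eta=1/D$. Let the graph have vertex set $V$ of size $N$. Graphs of bounded size can be handled by brute force, so we assume throughout that $N$ is large in terms of $k$ and $\varepsilon$. Put
$$b=N^{D/2},\qquad f=\lceil\log_2b\rceil,\qquad\Lambda=[D]\times[2f+1].$$
The elements of $\Lambda$ are called *positions*. The *row* of a position is its first coordinate.

**Testers.** The alphabet $\Delta$ consists of:

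- two permutations $\pi_1,\pi_2$ that generate the symmetric group on $\Lambda$;
- letters $\mathsf{set}_{i,v}$, for $i\in[D]$ and $v\in V$;
- letters $\mathsf{ask}_{i,a,a'}$, for $i\in[D]$ and ordered pairs $(a,a')$ of adjacent vertices.

For $j\in[k]$, the tester $\mathcal T_j$ has an isolated accepting sink $d_j$ and a rejecting sink $\mathit{dead}$. Its other states are the triples $(\lambda,v,\theta)$ of a position $\lambda$, a *register* $v\in V\cup\{-\}$, and a *tally* $\theta\in\mathbb Z_k$. A triple is accepting if $\theta\equiv j \pmod k$. The letters act on triples as follows.

- A permutation moves $\lambda$ and resets the register to $-$.
- The letter $\mathsf{set}_{i,v'}$ writes $v'$ into the register if $\lambda$ is in row $i$. Otherwise it does nothing.
- The letter $\mathsf{ask}_{i,a,a'}$ leads to $\mathit{dead}$ unless $\lambda$ is in row $i$ and $v\in\{a,a'\}$. In that case it adds $0$ to the tally if $v=a$, and $1$ if $v=a'$.

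**The test system.** Let $p_1,\dots,p_k$ be the first $k$ primes above $N^K$, so that $p_j\le2^kN^K$. Take $X=\mathbb Z_{p_1}\times\dots\times\mathbb Z_{p_k}$, with the unit vectors as generators and the projections as the maps $h_j$. Let $\iota_j(0)=d_j$, and let $\iota_j$ map the nonzero elements of $\mathbb Z_{p_j}$ *onto* $\{(\lambda,-,0)\mid\lambda\in\Lambda\}$. Let $\mathcal P$ contain all tuples except $P(0)=(d_1,\dots,d_k)$.

This is a test system of polynomial size. For large $N$ we have $|T_j|\le N^2$, $|\mathcal P|\le N^{2k}$ and $|\Delta|\le N^3$. Hence
$$M\le N^{2k+1},\qquad n_0\le N^{kK+2k+2}=b .$$
Let $\mathcal A$ be given by Theorem 3, so that $n\ge N^{kK}$.

**Lemma 12.** *If the chromatic number is at most $N^{1/D}$, then the system has checkers with at most $kN$ states.*

*Proof.* Fix a proper colouring $\mathrm{col}$ with at most $N^{1/D}$ colours. The checker $\mathcal C_j$ stores one colour for each row, initially arbitrary, and a tally in $\mathbb Z_k$, initially $0$. It ignores the permutations. On $\mathsf{set}_{i,v}$, it stores $\mathrm{col}(v)$ in row $i$. On $\mathsf{ask}_{i,a,a'}$, it increments its tally if row $i$ holds $\mathrm{col}(a')$. It rejects exactly when its tally is $j$ modulo $k$.

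All checkers have the same tally, so every word is rejected by one of them. This is (C2).

Now run a checker alongside a tester that starts in $(\lambda,-,0)$. As long as the tester is not dead, two invariants hold. First, if the register holds a vertex $v$, then the checker stores $\mathrm{col}(v)$ in the row of the tester's position. Second, the two tallies agree; this is preserved by $\mathsf{ask}_{i,a,a'}$ because $\mathrm{col}(a)\neq\mathrm{col}(a')$.

Let $x\neq0$ with $x_j=0$, and let $u\in L_x$. Choose $j'\neq j$ with $x_{j'}\neq0$. Then $\mathcal T_{j'}$ accepts $u$ from a state $(\lambda,-,0)$. So the tally after $u$ is $j'$, and $\mathcal C_j$ accepts $u$. This is (C1). ∎

In this case, Theorem 3 gives $k$ DFAs, each of size at most
$$N^{2k+1}\big(2^kN^K+N^2(kN+1)+N^{2k}+4\big)\le N^{K+2k+2}\le n^{1/k+\varepsilon}.$$
So (a) holds. From now on, assume that the chromatic number is at least $N^{1-1/D}\ge N^{2/3}$.

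**Lemma 13.** *For every map from $V^D$ to a set of size at most $b$, there are tuples $\bar v,\bar v'$ with the same image and an index $i$ such that $v_i$ and $v'_i$ are adjacent.*

*Proof.* There is a nonempty set $W\subseteq V$ whose independent subsets all have fewer than $|W|/\sqrt N$ vertices. Otherwise we could repeatedly remove an independent set containing a $1/\sqrt N$ fraction of the remaining vertices. This would colour the graph with at most $\lceil\sqrt N\ln N\rceil<N^{2/3}$ colours.

If the lemma failed, every fibre of the map would lie in a product of $D$ independent sets. It would then contain fewer than $|W|^D/b$ tuples of $W^D$. But at most $b$ such fibres cannot cover $W^D$. ∎

**Lemma 14.** *Some word fools size $b$.*

*Proof.* Let $\psi$ be the natural morphism from $\{\pi_1,\pi_2\}^*$ onto the symmetric group on $\Lambda$. Let $z$ be given by Lemma 2 for $\psi$ and $b$. For $\bar v\in V^D$, write $[\bar v]=\mathsf{set}_{1,v_1}\cdots\mathsf{set}_{D,v_D}$. A *round* is a word
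$$z\,[\bar v]\,\mathsf{ask}_{i,a,a'}\qquad\text{with }v_i\in\{a,a'\}.$$
Its *value* is $0$ if $v_i=a$, and $1$ if $v_i=a'$.

*Choice of the word.* Let $s$ be a state of a DFA with at most $b$ states. Apply Lemma 13 to the map $\bar v\mapsto s\cdot z[\bar v]$. The two rounds
$$z\,[\bar v]\,\mathsf{ask}_{i,v_i,v'_i}\qquad\text{and}\qquad z\,[\bar v']\,\mathsf{ask}_{i,v_i,v'_i}$$
have values $0$ and $1$, and they lead from $s$ to the same state. We call the first one *ambiguous at $s$*.

Build $u$ by going through the finitely many DFAs over $\Delta$ with at most $b$ states. For each of them, append $k$ rounds, each ambiguous at the state that this DFA has reached so far.

Now fix a DFA $\mathcal B$ with $|\mathcal B|\le b$ and a subgroup $H\ne\{0\}$ of $X$. Since the primes $p_j$ are distinct, $H$ contains the $j$-th coordinate axis for some $j$. For nonzero $x$ on this axis, $L_x$ is the language of $\mathcal T_j$ started in $\iota_j(x_j)$. So it suffices to find a word $u'$ with $\mathcal B(u')=\mathcal B(u)$ that $\mathcal T_j$ accepts from some state $(\lambda,-,0)$.

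*Correcting the tally.* All rounds of $u$ have value $0$. Replace $j$ of the rounds that are ambiguous for $\mathcal B$ by their partners. We obtain rounds $R_1,\dots,R_L$ whose values sum to $j$, with $\mathcal B(R_1\cdots R_L)=\mathcal B(u)$.

*Keeping the tester alive.* For $0\le\ell\le L$, let $\theta_\ell$ be the sum, modulo $k$, of the values of $R_1,\dots,R_\ell$. Let $\Lambda_\ell$ be the set of positions $\lambda$ for which there is a word $y$ such that:

- $\mathcal B(y)=\mathcal B(R_1\cdots R_\ell)$;
- $y$ takes some state $(\lambda_0,-,0)$ of $\mathcal T_j$ to a triple with position $\lambda$ and tally $\theta_\ell$.

We prove by induction that $|\Lambda_\ell|>f$. For $\ell=L$, this provides the required word $u'$.

We have $\Lambda_0=\Lambda$. Suppose that $|\Lambda_\ell|>f$, and write $R_{\ell+1}=z\,[\bar v]\,\mathsf{ask}_{i,a,a'}$. Let $s=\mathcal B(R_1\cdots R_\ell\, z)$, and let $U$ be the union of the images of $\Lambda_\ell$ under the permutations in $H_s$. The subgroup $H_s$ stabilises $U$ and has index at most $b$. Hence the orbit of $U$ under the symmetric group has size
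$$\binom{|\Lambda|}{|U|}\le b<2^{f+1}.$$
For $f<e<|\Lambda|-f$ we have $\binom{|\Lambda|}{e}\ge\binom{2f+2}{f+1}\ge2^{f+1}$. As $|U|>f$, it follows that $|U|\ge|\Lambda|-f$. So $U$ contains at least $f+1$ of the $2f+1$ positions in row $i$.

Let $\lambda'$ be one of these. It is the image of some $\lambda\in\Lambda_\ell$ under $\psi(y')$, where $y'\in\{\pi_1,\pi_2\}^*$ and $s\cdot y'=s$. Let $y$ witness that $\lambda\in\Lambda_\ell$. The word
$$y\,z\,y'\,[\bar v]\,\mathsf{ask}_{i,a,a'}$$
leads $\mathcal B$ to $\mathcal B(R_1\cdots R_{\ell+1})$. After $yzy'$ the tester is at position $\lambda'$, in row $i$. It therefore stores $v_i$, survives the question, and adds the value of $R_{\ell+1}$ to its tally. So $\lambda'\in\Lambda_{\ell+1}$, and $|\Lambda_{\ell+1}|>f$. ∎

Since $n_0\le b$, Theorem 3 shows that $\mathcal A$ is prime. This proves Theorem 10. ∎

## 6 Boolean Combinations and Exponential Savings

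One might hope to escape these bounds by combining the components with an arbitrary Boolean function, as in a classical parallel decomposition. One might also hope that exponential savings are easier to detect than polynomial ones. The next theorem addresses both hopes.

**Theorem 15.** *For every $\varepsilon>0$, given a binary DFA $\mathcal A$ with $n$ states, it is PSPACE-hard to distinguish:*

- *(a) $L(\mathcal A)$ is an intersection of languages of DFAs of total size at most $n^\varepsilon$;*
- *(b) $L(\mathcal A)$ is not a Boolean combination of languages of DFAs with at most $n^{1/2-\varepsilon}$ states each, and every NFA for its complement has at least $n^{1-\varepsilon}$ states.*

*Under ETH, no polynomial-time algorithm distinguishes the two cases, even if $n^\varepsilon$ in (a) is replaced by $(\log_2n)^{18}$.*

In case (a), the disjoint union of the complemented factors is a small NFA for the complement of $L(\mathcal A)$. This gives:

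**Corollary 16.** *For every $\varepsilon>0$, given a binary DFA with $n$ states, it is PSPACE-hard to approximate the size of a minimum equivalent NFA within a factor $n^{1-\varepsilon}$.*

We reuse the hyperplanes of Section 4, but now the counter survives a successful test, so that tests can be repeated. Lemma 17 provides the small factors, and Lemma 18 the lower bounds.

### 6.1 Proof of Theorem 15

**Automaton construction.** Let $\mathcal D_1,\dots,\mathcal D_t$ be DFAs of total size $m\ge4$ over a two-letter alphabet $\Delta$. Let $2\le r\le t$, and let $p$ be a prime with $m<p\le2m$. Define $X=\mathbb F_p^{\,r}$, $\Gamma$, $\varphi$ and the maps $h_i$ of (1) as before.

The monitor $\mathcal N$ has alphabet $\Gamma\cup\Delta\cup\{\mathsf{go},\mathsf{end}\}$ and initial state $0$. Its live states are the elements of $X$, a state $\omega$, and the pairs $(x,P)$ where $x\ne0$ and $P$ assigns a state of $\mathcal D_i$ to each $i$ with $h_i(x)=0$. The transitions are as follows.

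- Letters of $\Gamma$ act on $X$ by addition.
- The letter $\mathsf{go}$ takes $0$ to $\omega$. It takes $x\neq0$ to $(x,P)$, where $P$ assigns the initial states.
- Letters of $\Delta$ update $P$ and fix $\omega$.
- The letter $\mathsf{end}$ takes $(x,P)$ to $x$ if all states of $P$ are accepting. It takes the other pairs, and $\omega$, to $\bot$.

Any $r$ of the forms $h_i$ are linearly independent. So the number of pairs $(x,P)$ is at most
$$\sum_{I\subseteq[t],\ |I|<r}p^{\,r-|I|}\prod_{i\in I}|\mathcal D_i|\ \le\ p^r\prod_{i=1}^t\Big(1+\frac{|\mathcal D_i|}{p}\Big)\ \le\ \mathrm e\,p^r .$$
Let $\mathcal A=\widehat{\mathcal N}$ be the binary encoding of Section 3. Its pointer has $M=2r+9$ values, and
$$p^r\le n\le4Mp^r.\tag{2}$$

**Lemma 17.** *If the $\mathcal D_i$ accept no common word, then $L(\mathcal A)$ is an intersection of languages of DFAs of total size at most $3Mp^2$.*

*Proof.* The monitor $\mathcal B_i$ keeps $y=h_i(x)$ while it reads letters of $\Gamma$. If $y\ne0$, then on $\mathsf{go}$ it moves to a waiting copy of $y$, ignores the letters of $\Delta$, and returns to $y$ on $\mathsf{end}$. If $y=0$, then on $\mathsf{go}$ it starts to simulate $\mathcal D_i$. On $\mathsf{end}$, it returns to $0$ if $\mathcal D_i$ accepts, and moves to $\bot$ otherwise.

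Run $\mathcal N$ and all the $\mathcal B_i$ together until one of them reaches a sink. A letter that breaks the format $(\Gamma^*\,\mathsf{go}\,\Delta^*\,\mathsf{end})^*$ sends them all to $\top$. On $\mathsf{end}$, the monitor $\mathcal N$ reaches $\bot$ exactly when some $\mathcal B_i$ does. For $x\neq0$ this holds by construction, and for $x=0$ it holds because there is no common word. So $L(\mathcal N)=\bigcap_iL(\mathcal B_i)$.

Now apply Lemma 7. There are $t<p$ monitors $\widehat{\mathcal B}_i$, each with at most $M(2p-1+m)+2\le3Mp$ states. ∎

**Lemma 18.** *Suppose that the $\mathcal D_i$ accept a common word $u$. Then every NFA for the complement of $L(\mathcal A)$ has at least $p^r$ states. Moreover, if $d^2<p^r$, then $L(\mathcal A)$ is not a Boolean combination of languages of DFAs with at most $d$ states.*

*Proof.* We have $L(\mathcal N)=\kappa^{-1}(L(\mathcal A))$. Inverse morphisms commute with Boolean operations and do not increase the number of states of a DFA or an NFA. So it suffices to prove both claims for $\mathcal N$. The word $\beta=\mathsf{go}\,u\,\mathsf{end}$ fixes every $x\neq0$ and takes $0$ to $\bot$.

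For the first claim we use a fooling set [1]. For $x\in X$, choose $v_x\in\Gamma^*$ with $\varphi(v_x)=x$. The monitor rejects $v_xv_{-y}\beta$ exactly when $x=y$. So in an NFA for the complement, accepting runs on the words $v_xv_{-x}\beta$ must be in pairwise distinct states after $v_x$.

For the second claim, we find an accepted word and a rejected word that no DFA with at most $d$ states separates. Let $z$ be given by Lemma 2 for $\varphi$ and the bound $d^2$. Let $Y$ be the monoid of words generated by $\Gamma$ and the words $zv\beta$ with $v\in\Gamma^*$. A word of $Y$ is *safe* if it leads $\mathcal N$ to a state of $X$. It is a *loop* if it leads $\mathcal N$ to $0$.

For each DFA with at most $d$ states, choose a loop whose image on the states of that DFA is as small as possible. Let $E$ be the concatenation of these finitely many loops. Then $E$ is a loop, and its image is as small as possible in all these DFAs at once.

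Fix such a DFA $\mathcal B$. Let $S$ be the image of $E$ in $\mathcal B$, and let $s\neq s'$ be states of $S$. No safe word merges $s$ and $s'$. Otherwise we could extend it by letters of $\Gamma$ to a loop $y$, and $Ey$ would have a smaller image than $E$.

We claim that for every $y\in Y$ there is a safe $y'\in Y$ with $(s,s')\cdot y'=(s,s')\cdot y$ in $\mathcal B\times\mathcal B$. We use induction on the number of generators in $y$. Appending a letter of $\Gamma$ preserves safety. Suppose that we append $zv\beta$, and that $y'zv\beta$ is not safe. Then $y'zv$ leads $\mathcal N$ to $0$. The DFA $\mathcal B\times\mathcal B$ has at most $d^2<|X|$ states. So Lemma 2 gives $v_0\in\Gamma^*$ that fixes the pair $(s,s')\cdot y'z$ and satisfies $\varphi(v_0)\neq0$. The word $y'zv_0v\beta$ lies in $Y$, is safe, and leads to the required pair. This proves the claim.

Consequently, no word of $Y$ merges two states of $S$. In particular, $z\beta E$ permutes $S$, and therefore
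$$\mathcal B(E)=\mathcal B\big(E\,(z\beta E)^{d!}\big).$$
These two words do not depend on $\mathcal B$. The monitor $\mathcal N$ accepts the first, and it rejects the second because $Ez$ leads to $0$. ∎

**Choice of parameters.** For PSPACE-hardness, fix an integer $r\ge\max(2,3/\varepsilon)$. Repeat automata until $t\ge r$ and $m$ is large. The construction takes polynomial time. If there is no common word, Lemma 17 gives total size at most $p^3\le n^\varepsilon$. If there is one, (2) gives $n^{1-\varepsilon}<p^r$, and (b) follows from Lemma 18.

For the claim under ETH, take a 3-CNF formula with $\nu$ variables and $O(\nu^3)$ clauses, where $\nu$ is large. Let $\mathcal D_i$ accept the words of length $\nu$ that encode an assignment satisfying the $i$-th clause. It has $O(\nu)$ states. Take $r=\lceil\sqrt\nu\rceil$, and repeat clauses if necessary so that $t\ge r$. Then $p=O(\nu^4)$.

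If the formula is unsatisfiable, Lemma 17 gives total size $O(\nu^{8.5})$. This is at most $(\log_2n)^{18}$, because $\log_2n\ge r\ge\sqrt\nu$. If the formula is satisfiable, (b) holds as before, since $M=O(\log p^r)$. The automaton can be built in time $2^{O(\sqrt\nu\log\nu)}$. A polynomial-time algorithm that distinguishes the two cases would therefore solve 3-SAT in time $2^{o(\nu)}$. ∎

## 7 Discussion

The difficulty of decomposing a DFA does not come from borderline decompositions. It persists between the best decompositions that can exist and none at all. Three questions remain.

**Unboundedly many factors.** Suppose that we bound only the size of each factor, as in the Fragmentation problem of [12]. The exact problem is EXPSPACE-hard by [4]. Theorem 8 shows that distinguishing factors of size $n^\varepsilon$ from primality is PSPACE-hard. We do not know where this gap problem lies between PSPACE and EXPSPACE. Theorem 3 uses only polynomially many factors, so an EXPSPACE lower bound would need a new ingredient.

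**Sharper gaps in Section 6.** The exponent $1/2$ in Theorem 15 comes from applying Lemma 2 to $\mathcal B\times\mathcal B$. We do not know whether it can be raised to $1$. We also do not know whether polylogarithmic total size is hard to distinguish from primality. The factors of Lemma 4 each carry a copy of $\mathcal P$, which is too large in that regime.

**Permutation automata.** The counters in our reductions are permutation automata, but the tests rely on sinks. Our results therefore leave open the complexity of Compression and Bound-Decomp for permutation DFAs.

## References

1. J.-C. Birget. Intersection and union of regular languages and state complexity. *Information Processing Letters* 43, 1992.
2. P. Chalermsook, S. Heydrich, E. Holm, A. Karrenbauer. Nearly tight approximability results for minimum biclique cover and partition. ESA 2014.
3. P. Chalermsook, B. Laekhanukit, D. Nanongkai. Pre-reduction graph products: hardnesses of properly learning DFAs and approximating EDP on DAGs. FOCS 2014.
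4. A. Delb, Ł. Orlikowski, H. Sinclair-Banks, D. A. Spenner, K. Węgrzycki. DFA primality is EXPSPACE-complete. arXiv:2612.06284, 2026.
5. U. Feige, J. Kilian. Zero knowledge and the chromatic number. *Journal of Computer and System Sciences* 57, 1998.
6. P. Gaži, B. Rovan. Assisted problem solving and decompositions of finite automata. arXiv:0707.0430, 2007.
7. G. Gramlich, G. Schnitger. Minimizing NFA's and regular expressions. *Journal of Computer and System Sciences* 73, 2007.
8. H. Gruber, M. Holzer. Inapproximability of nondeterministic state and transition complexity assuming P ≠ NP. DLT 2007.
9. J. Hartmanis, R. E. Stearns. *Algebraic Structure Theory of Sequential Machines*. Prentice-Hall, 1966.
10. R. Impagliazzo, R. Paturi. On the complexity of k-SAT. *Journal of Computer and System Sciences* 62, 2001.
11. I. Jecker, O. Kupferman, N. Mazzocchi. Unary prime languages. MFCS 2020.
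12. I. Jecker, N. Mazzocchi, P. Wolf. Decomposing permutation automata. CONCUR 2021.
13. T. Jiang, B. Ravikumar. Minimal NFA problems are hard. *SIAM Journal on Computing* 22, 1993.
14. D. Kozen. Lower bounds for natural proof systems. FOCS 1977.
15. O. Kupferman, J. Mosheiff. Prime languages. *Information and Computation* 240, 2015.
16. A. Malcher. Minimizing finite automata is computationally hard. *Theoretical Computer Science* 327, 2004.
17. L. Pitt, M. K. Warmuth. The minimum consistent DFA problem cannot be approximated within any polynomial. *Journal of the ACM* 40, 1993.
18. J. Ruszil. From synchronization to primality testing – DFA primality is PSPACE-hard. arXiv:2612.03938, 2026.
19. D. A. Spenner. Deciding DFA-primality is NP-hard. ICALP 2026.
20. D. A. Spenner. DFAs with exponential width. arXiv:2612.05989, 2026.
21. D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing* 3, 2007.
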